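# Morphing Rectangular Duals and Polygonal Maps with Exact Areas

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a cartogram, the area of each region encodes a data value. Any two rectangular cartograms of the same plane graph can be morphed into each other, but the known morphs lose the data on the way. We show that this loss can be avoided. Any two rectangular duals of an $n$-vertex plane graph are connected by a morph with $O(n)$ linear steps in which all contacts are kept, every region has $O(1)$ corners, and every area is, at every moment, exactly the linear interpolation of its initial and final value. The result extends to arbitrary subdivisions of a rectangle into simple polygons, to time series of area assignments, and to drawings of connected plane graphs. The number of steps is asymptotically optimal, and non-convex regions are unavoidable.

**Keywords:** morphing · cartogram · rectangular dual · prescribed areas

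## 1 Introduction

A *morph* deforms one drawing of a graph continuously into another. A good morph keeps intact the features that a viewer reads off the drawing, above all its planarity. The usual building block is the *linear step*, in which every vertex and bend moves at constant velocity, and the usual measure of complexity is the number of steps.

Cairns [8] proved that any two equivalent straight-line drawings of a plane triangulation can be morphed into each other. Alamdari et al. [3] showed that $\Theta(n)$ steps are the worst-case optimum for $n$-vertex plane graphs. Linear bounds are also known for orthogonal drawings [12] and for grid drawings with $O(1)$ bends per edge [6]. Among contact representations, Angelini et al. [4] treated right triangles and Chaplick et al. [9] treated rectangles. We study morphs in which the areas carry information as well.

**Rectangular duals and cartograms.** A *rectangular dual* of a plane graph tiles a rectangle with one rectangle per vertex. Two rectangles touch exactly if their vertices are adjacent, and no four meet in a point. If the areas equal given weights, the tiling is a *rectangular cartogram*. Florisson et al. [11] animated such cartograms heuristically, and this application motivated Chaplick et al. [9]. They showed that two rectangular duals of one graph cannot in general be connected through rectangular duals, but that $O(n^2)$ steps suffice if regions may become convex pentagons.

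Their morphs do not control areas. A single linear step that turns a $\frac12\times\eta$ rectangle into an $\eta\times\frac12$ rectangle already inflates its area from $\eta/2$ to more than $1/16$. An intermediate picture may thus show data unrelated to either end of the morph. We ask whether correct contacts, correct areas, simple shapes, and few steps can be had all at once.

**Maps and morphs.** A *map* is a subdivision of the square $Q=[0,1]^2$ into at least two simple polygons, its *regions*. We call $\partial Q$ the *frame*. The region boundaries form a drawing of a 2-connected plane multigraph, whose vertices of degree at least 3 are the *junctions*. A *corner* of a region is a boundary point at which its angle differs from $\pi$. Two maps are *equivalent* if an orientation-preserving homeomorphism of $Q$ takes each region of the first to the corresponding region of the second.

In a linear step, each edge is a polygonal path given by a list of points, where consecutive points may coincide. These points move at constant velocity, and the drawing must be a map at all times. In particular, junctions on the frame may move along it. Between steps, points in the interior of a segment may be added to or dropped from the lists. The steps of a morph partition its time interval and may differ in duration.

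**Related work.** Prescribed areas are well understood for single drawings. Eppstein et al. [10] characterized the rectangular duals that can realize all weights. De Berg et al. [5] showed that plane triangulations have cartograms with $O(1)$ corners per region, and Alam et al. [2] reduced the number to eight. Kleist [13] showed that one bend per edge suffices to realize any face areas. Each of these constructions chooses its own drawing, so they do not connect two given ones.

Continuous deformations with prescribed areas can be obtained from Moser's theorem [15], and there are numerical methods for time-varying cartograms [14]. Neither approach bounds the number of corners or linear steps. Akitaya et al. [1] reconfigure polygonal maps with fixed areas, but their moves are discontinuous and change the contacts. We know of no earlier bound on the complexity of a morph with exact areas.

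**Contribution.** Our main result is the following.

**Theorem 1.** *Let $M_0$ and $M_1$ be equivalent maps. For a region $r$, let $c(r)$ be its number of corners in $M_0$ plus that in $M_1$, and let $n=\sum_r c(r)$. Let $a(t)$, $t\in[0,1]$, be a continuous path of positive vectors with coordinate sum 1 that consists of $m$ affine pieces and leads from the area vector of $M_0$ to that of $M_1$. Then there is a morph from $M_0$ to $M_1$ with $O(n+m)$ linear steps such that, at every time $t$, the area vector is exactly $a(t)$ and every region $r$ has $O(c(r))$ corners.*

All constants hidden in $O(\cdot)$ are absolute. In particular, they do not depend on the areas or on the resolution of the input. Since rectangular duals of the same plane graph are equivalent maps, we obtain:

**Corollary 2.** *Any two rectangular duals of an $n$-vertex plane graph with the same bounding rectangle are connected by a morph with $O(n)$ linear steps in which all areas are interpolated linearly. At all times, the regions tile the bounding rectangle, have the same contacts, and have $O(1)$ corners each.*

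Theorem 1 also yields a version of Cairns's theorem with prescribed areas.

**Corollary 3 (⋆).** *Any two straight-line drawings of a connected $n$-vertex plane graph are connected by a planar morph with $O(n)$ linear steps and $O(1)$ bends per edge in which the areas of all inner faces are interpolated linearly.*

The bound of $O(n)$ steps is tight, and with convex regions the areas cannot be kept even up to a constant factor (Section 5).

Our proof first allows tiny area errors and then removes them (Section 2). It works with *layouts*, in which almost all area lies in vertical columns, so that any change of data takes a single step. Layouts resemble the bars with thin connectors that Alam et al. [2] use for Hamiltonian graphs. Like Chaplick et al. [9], we walk through a family of combinatorial structures and spend $O(1)$ steps per move. Our structures are spanning forests, any two of which are only $O(n)$ moves apart (Section 3). A plane sweep turns an arbitrary map into a layout (Section 4). Proofs of statements marked ⋆ are in the appendix.

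## 2 Morphing with Small Area Errors

Fix $M_0$ and $M_1$. Vertices and edges not on the frame are *inner*. After subdividing inner edges, both maps are drawings of one plane graph $G$ with $O(n)$ vertices, in which all inner edges are straight and all frame vertices are junctions. Fix a frame edge $e_0$, and let $r_0$ be the region incident to it.

### 2.1 Walls and Anchorings

A *wall system* partitions the inner edges into paths, called *walls*, such that each inner vertex is interior to at most one wall and no frame vertex is interior to any. An *anchoring* assigns to each inner vertex an incident *parent edge* such that

1. following parent edges leads from every inner vertex to the frame, and
2. the interior vertices of a wall choose edges of that wall, all towards the same end.

The remaining inner edges are *free*. A wall contains at most one free edge. The parent edges and the frame edges other than $e_0$ form a spanning tree. By planar duality, all regions are therefore connected across free edges.

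**Lemma 4.** *The graph $G$ has a wall system with an anchoring $T^*$ such that all walls are straight in both $M_0$ and $M_1$, and the boundary of each region $r$ consists of at most $2c(r)$ frame edges and subpaths of walls.*

*Proof.* Join two inner edges if they enclose an angle of a region that equals $\pi$ in both maps. At each vertex at most one pair is joined, so this defines straight walls. The boundary of $r$ leaves a wall or frame edge only at a vertex that is a corner of $r$ in one of the maps.

The interior vertices of the walls span disjoint paths that avoid the frame. Extend these paths to a spanning forest in which each tree contains exactly one frame vertex, and root the trees there. Cut each wall that has interior vertices at the one closest to the root. Now the forest is an anchoring, and the number of boundary pieces has at most doubled. ∎

A morph is *lean* if every wall has $O(1)$ bends at all times. By Lemma 4, a lean morph has the corner bounds claimed in Theorem 1.

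### 2.2 Elementary Steps

A linear step is *unidirectional* if all points move parallel to one line. By the shoelace formula, all areas are then affine functions of time. We use three kinds of such steps.

**Horizontal steps.** Suppose that corresponding points of two drawings have equal heights and appear in the same order on every horizontal line. Linear interpolation preserves these orders, so it is a planar step; cf. [3]. A $y$-monotone path with $k$ bends before and $k'$ bends after the step has at most $k+k'$ bends in between.

**Slides.** Let $vv'$ be a straight initial part of an edge at a vertex $v$, where $v'$ is not a vertex. Subdivide every edge at $v$ whose first segment is not parallel to $vv'$, at distance $\eta$ from the line through $v$ and $v'$. (For a frame edge that leaves $v$ at a corner of $Q$, put the new point at $v$ itself.) Then move $v$ to $v'$.

On either side of the line, the moving segments form a fan from $v$ to fixed points on a parallel line. For small $\eta$, these fans meet nothing else. A slide adds at most one bend per edge at $v$, and its effect on the areas tends to 0 with $\eta$.

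**Axial homeomorphisms.** A piecewise linear (PL) homeomorphism $g$ of $Q$ that fixes the frame is *axial* if it changes only $x$-coordinates or only $y$-coordinates. Then $(1-t)\,\mathrm{id}+tg$ is a homeomorphism for each $t\in[0,1]$. Hence applying $g$ to a drawing is a unidirectional step. If $g$ has $O(1)$ pieces, it cuts each segment into $O(1)$ segments.

**Lemma 5.** *Every PL homeomorphism of $Q$ that is the identity outside the interior of a polygonal disk $U\subseteq Q$ is a composition of finitely many axial homeomorphisms with the same property.*

*Proof.* Bing and Starbird [7] proved that a PL homeomorphism of $U$ that fixes $\partial U$ is connected to the identity by a path of such homeomorphisms, all affine on the triangles of one triangulation. The placements of the interior vertices of this triangulation that give homeomorphisms form an open set. We may thus replace the path by a finite sequence of moves, each changing one coordinate. If $g$ and $g'$ are consecutive in this sequence, then $g'g^{-1}$ is axial. ∎

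### 2.3 Correcting the Areas

A *valve* of a step consists of a horizontal strip and a nonempty set of segments of inner edges that cross the strip and, during the step, rest or move horizontally. It has *clearance* $\delta$ if the strip has height at least $\delta$ and the following holds at all times: on each horizontal line in the strip, the interval spanned by the segments, prolonged by $\delta$ at both ends, contains no other point of the drawing. The valve *joins* the two regions that contain the prolongations.

A step is *$\delta$-controlled* if it has valves of clearance $\delta$ that connect all regions and together contain $O(1)$ segments of each wall. Here and in the next lemma, any fixed direction may replace the horizontal one.

**Lemma 6.** *For all $\delta$, $N$, and $\rho$, there is a $\gamma>0$ with the following property. Let $\Pi$ be a lean morph of maps with $\rho$ regions that consists of $N$ unidirectional, $\delta$-controlled steps. Let $a^0,\dots,a^N$ be the area vectors at its breakpoints. Let $b^0,\dots,b^{2N-1}$ have coordinate sum 1 and satisfy $b^0=a^0$ and $\|b^i-a^{\lceil i/2\rceil}\|_1\le\gamma$.*

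*Then there is a lean morph with $2N-1$ steps that starts where $\Pi$ starts and whose area vector moves affinely from $b^{i-1}$ to $b^i$ in step $i$. If $b^{2N-1}=a^N$, it ends where $\Pi$ ends.*

*Proof.* For each step, select valves that form a spanning tree on the regions. Greedily narrow their strips to height $h=\delta/(3N\rho)$ so that all selected strips, over all steps, are disjoint.

To *open* a valve by $d$, where $|d|<\delta$, bend each of its segments: keep its points on the boundary lines of the strip, and shift its point on the middle line by $d$ to the right. On each horizontal line, all points of the valve are shifted by the same amount, so the drawing remains planar. The opening transfers the signed area $dh/2$ between the two joined regions and changes no other area.

Since the valves of a step form a tree, every change $z$ of the area vector with coordinate sum 0 is produced by unique openings. These depend linearly on $z$ and have absolute value at most $2\|z\|_1/h$. Put $\gamma=h\delta/4$.

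As step $2j-1$, perform step $j$ of $\Pi$ and let $z(t)$ be the desired area vector minus that of $\Pi$. Then $z(t)$ is affine and $\|z(t)\|_1\le\gamma$. So the openings are admissible, and the new bends move at constant velocity. In step $2j$, let $\Pi$ rest, close the valves of step $j$, and open those of step $j+1$, both at constant speed. At most two sets of valves are open at any time, so the result is lean. ∎

From now on, our constructions depend on a small parameter $\varepsilon>0$. A quantity is *negligible* if it tends to 0 with $\varepsilon$. An interval or column is *wide* if its width stays bounded away from 0. These bounds may depend on the input.

A *sketch* is a lean morph with $N$ unidirectional, $\delta$-controlled steps, where $N$ and $\delta>0$ do not depend on $\varepsilon$. It is *balanced* if its area vector changes only negligibly. By Lemma 6, negligible errors of a sketch can be removed once $\varepsilon$ is small enough.

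## 3 Morphing between Layouts

We first treat layouts with the same anchoring, then layouts with adjacent anchorings, and finally arbitrary ones. The results hold for the graph of any map, with any wall system.

### 3.1 Layouts with the Same Anchoring

A *hanging forest* is a planar drawing of a rooted forest in a horizontal strip such that each edge strictly descends from parent to child and the leaves are exactly its points on the bottom line. Roots may lie on the top line or inside the strip. A *standing forest* is the same upside down.

Give every non-leaf node a *main* child edge. If a wall passes through the node, the main edge must belong to it. A hanging forest is *tidy* if main edges are vertical segments and every other edge, from $p$ to a child $w$, runs straight to $(x(w),\,y(p)-\eta)$ and then vertically to $w$. Here $\eta>0$ is smaller than all positive differences between node heights. In a tidy forest, a descending part of a wall has at most one bend.

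**Lemma 7 (⋆).** *(a) One horizontal step makes a hanging forest tidy and moves its leaves to any prescribed positions in the same order. (b) Two tidy drawings of a forest with the same leaf positions, the same main edges, and the same roots on the top line are connected by one vertical step.*

Split $Q$ into the *attic* $y\ge1-\varepsilon$, the *cellar* $y\le\varepsilon$, and the *hall* between them. For an anchoring $T$, a *$T$-layout* is a drawing with $O(1)$ bends per wall and the following properties.

- All frame vertices lie in the interior of the top side, and $e_0$ contains the other three sides.
- The attic contains a hanging forest rooted at the frame vertices. It consists of the parent edges and of both end parts of every free edge.
- Every free edge crosses the hall in two vertical segments, its *legs*. The legs cut the hall into *columns*, all of which are wide.
- In the cellar, the two legs of each free edge are joined by a *cup*, a path that strictly descends and then strictly ascends.

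The cups form a standing forest rooted at their minima. The layout is *tidy* if both forests are. The left-to-right order of the legs is determined by the embedding, $T$, and $e_0$. Every region is incident to a free edge and so has a column. Its area equals the total width of its columns, up to a negligible error.

**Observation 8.** *Suppose that, for a step of a lean morph, we can select wide columns, including the first, the last, and one of each region. Suppose also that, between consecutive selected columns, the hall contains only legs that rest or move horizontally. Then these groups of legs are valves that control the step. This remains true if one group is replaced by arbitrary content, because the first and the last column both belong to $r_0$.*

**Lemma 9.** *Any two $T$-layouts $L$ and $L'$ are connected by a sketch with three steps, of which only the last changes the column widths.*

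*Proof.* Use Lemma 7(a) to tidy both layouts, giving both the leg positions of $L$. Connect the results by Lemma 7(b). Observation 8 applies to all three steps. ∎

### 3.2 Layouts with Adjacent Anchorings

The inner vertices are partitioned into *units*: the interior vertices of a wall form one unit, and every other inner vertex is a unit by itself. In an anchoring, each unit is attached by exactly one parent edge that leads out of it. Two anchorings are *adjacent* if they differ on just one unit.

**Proposition 10.** *If $T$ and $T'$ are adjacent, then a balanced sketch with $O(1)$ steps leads from any tidy $T$-layout to a tidy $T'$-layout.*

Let the anchorings differ on the unit $X$, which is attached by the edge $e$ in $T$ and by the edge $f$ in $T'$. Since $T'$ is acyclic, the far end of $f$ does not descend from $X$, and $f$ is free in $T$.

We drag $X$ and its descendants along $f$, which creates thin copies of their columns. We then transfer the area to the copies and retract the old columns. All of this is described by a blueprint of constant size.

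**The blueprint.** By symmetry, assume that the leg of $f$ that descends from $X$ is the left one. From left to right, the legs then form possibly empty blocks

$$P,\ A,\ f,\ B,\ C,\ f,\ S,$$

where $A,f,B$ are the legs that descend from $X$. The cup of $f$ encloses $B$ and $C$. Hence every other cup stays within one block or joins one of the pairs $BC$, $PA$, $AS$, and $PS$.

The layout is thus described by the plane graph $K_0$ in Fig. 1. The node $R$ stands for the attic without $X$ and its descendants. The nodes $\alpha$ and $\beta$ stand for what hangs from $X$ to the left and to the right of $f$. The primed nodes stand for the cups within the blocks.

```
 [============ R ============]       [============ R =============]
  |        |e       |   |   |         |    |   |        |f       |
  |    +---X---+    |   |   |         |    |   |    +---X---+    |
  |   [α]  |  [β]   |   |   |         |    |   |   [β]  |  [α]   |
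  P    A   f   B    C   f   S         P    e   C    B   e   A    S
 [P'] [A'] |  [B'] [C'] |  [S']      [P']  |  [C'] [B'] |  [A'] [S']
  ||   ||  |   +----+   |   ||        ||   |   +----+   |   ||   ||
  |+---+|  +------------+   ||        ||   +------------+   |+---+|
  |     +-------------------+|        |+--------------------+     |
  +--------------------------+        +---------------------------+
```

**Fig. 1.** The blueprints $K_0$ (left) and $K_3$ (right). The row from P to S is the hall. Horizontal strokes stand for slanted segments.

We draw $K_0$ once and for all in a model square with its own attic, hall, and cellar. Arcs cross the hall vertically. The arc $f$ and the four arcs in the cellar have one minimum each, and all other arcs descend. Around the two crossings of $f$ we reserve narrow vertical *corridors*. We derive three more drawings of the same plane graph.

- For $K_1$, move $X$, $\alpha$, and $\beta$ along $f$, down the first corridor, into the cellar. The arc $f$ gets shorter, and the arcs $A$, $e$, and $B$ trail behind.
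- For $K_2$, continue up the second corridor into the attic. Now $f$ enters $X$ from above, and $\beta$, $e$, and $\alpha$ lie below $X$ in this order.
- For $K_3$, pull $A'$ and $B'$ along the arcs $A$ and $B$ until they lie beneath the second corridor, and redraw the cellar as in Fig. 1.

With the corridors in parentheses, the arcs cross the hall in the following orders.

| Drawing | Crossings from left to right |
|---|---|
| $K_0$ | $P\ A\ (f)\ B\ C\ (f)\ S$ |
| $K_1$ | $P\ A\ (A\,e\,B)\ B\ C\ (f)\ S$ |
| $K_2$ | $P\ A\ (A\,e\,B)\ B\ C\ (B\,e\,A)\ S$ |
| $K_3$ | $P\ (e)\ C\ (B\,e\,A)\ S$ |

The drawings $K_{j-1}$ and $K_j$ differ only within a polygonal disk $U_j$. The disks $U_1$ and $U_2$ follow $f$ and meet the hall only in the first and the second corridor, respectively. The disk $U_3$ consists of the cellar and a rectangle $W$. This rectangle contains the five crossings $A\,(A\,e\,B)\,B$ of $K_2$ and reaches into the attic just beyond the turns of $A$ and $B$.

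**Thickening the blueprint.** Replace each arc by a thin *ribbon*, a PL copy of $[0,1]^2$ whose *strands* $\{s\}\times[0,1]$ run parallel to the arc. Replace each node other than $X$ by an axis-parallel box, where $R$ touches the top side. Replace $X$ by a small copy of the chevron

$$\{(x,y): |x|\le1,\ \bigl|\,y+3|x|\,\bigr|\le1\}.$$

The ribbons $e$ and $f$ are attached at the two ends of its axis $x=0$. The ribbons to $\alpha$ and $\beta$ are attached at its vertical sides. Every segment from the axis to a vertical side descends.

We identify the four thickened drawings with each other. Ribbons are identified strand by strand, and boxes by translation and scaling. Between $K_1$ and $K_2$, we apply the map $(x,y)\mapsto(-x,\,-y-6|x|)$ to the chevron. This map preserves orientation, is affine on each half, reverses the axis, and swaps the vertical sides.

The blueprint is connected, and all four drawings have the same embedding. Applying the PL Schoenflies theorem to each complementary disk in $U_j$, we extend the identification of $K_{j-1}$ with $K_j$ to a PL homeomorphism $h_j$ that is the identity outside the interior of $U_j$. We fix a factorization of $h_j$ as in Lemma 5. Nothing so far depends on the input, so there are $O(1)$ factors with $O(1)$ pieces each.

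**Fitting the layout.** Choose a map $\Phi_0(x,y)=(\varphi_0(x),\psi(y))$ from the model square to $Q$, where $\varphi_0$ and $\psi$ are increasing PL functions with $O(1)$ pieces. The function $\psi$ takes attic to attic and cellar to cellar. The function $\varphi_0$ takes each corridor to an interval of length $\varepsilon$ around the corresponding leg of $f$. It takes the hall crossings of $P,A,B,C,S$ in $K_0$ affinely to wide intervals that contain the respective blocks. We keep all gaps wide, including the two next to the frame.

Now draw the graph in the thickened $K_0$ as follows. Each leg determines the strand that $\Phi_0$ maps onto it, and cups between different blocks follow strands as well. The vertices of $X$ lie on the axis of the chevron. Each edge that branches off there runs straight to a vertical side and follows a strand to $\alpha$ or $\beta$. Each box receives a tidy drawing of its forest, joined to the strands by straight segments.

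Call this drawing $D_0$, and let $D_j=h_j(D_{j-1})$. Then $\Phi_0(D_0)$ is a $T$-layout, which we reach by Lemma 9.

**Transferring the area.** Let $g_1,\dots,g_6$ be the widths, under $\varphi_0$, of the gaps between consecutive members of $P,A,f,B,C,f,S$. Gaps 1 and 4 lie in the regions on the two sides of $e$. Gaps 2 and 6 lie in the region outside the cup of $f$, and gaps 3 and 5 lie in the region inside it.

Define $\Phi_1=(\varphi_1,\psi)$ by assigning new widths in $K_2$. The rectangle $W$ and the second crossing of $e$ get negligible width. The crossings of $A$ and $B$ in the second corridor get the widths that their original crossings had. The crossings of $P$, $C$, $S$ and the two outermost gaps keep their widths. The six gaps between consecutive members of $P,W,C,B,e,A,S$ get, up to negligible adjustments, the widths

$$g_1/2,\quad g_4/2,\quad g_3+g_5,\quad g_4/2,\quad g_1/2,\quad g_2+g_6 .$$

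The first and fifth of these gaps lie in the region of the old gap 1, and the second and fourth lie in that of the old gap 4. The third and sixth are the old gaps 5 and 6. Hence every region has the same area in $\Phi_0(D_2)$ and $\Phi_1(D_2)$, up to a negligible error.

*Proof (of Proposition 10).* After fitting the layout, we pass through the drawings

$$\Phi_0(D_0),\quad \Phi_0(D_1),\quad \Phi_0(D_2),\quad \Phi_1(D_2),\quad \Phi_1(D_3).$$

The first two transitions apply the factors of $h_1$ and $h_2$, conjugated by $\Phi_0$. The last applies those of $h_3$, conjugated by $\Phi_1$. These conjugates are axial and have $O(1)$ pieces. Each acts within a set of negligible area that meets the hall in just one thin vertical strip. So the areas change negligibly, and Observation 8 applies.

The third transition is a horizontal step. Its area vector is affine in time and has nearly equal end values, so it too changes negligibly. We split this step in the middle. Columns that are wide under $\Phi_0$ stay wide in the first half, and those that are wide under $\Phi_1$ are wide in the second half. Thus Observation 8 applies to both halves.

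All these steps together cut each segment into $O(1)$ segments, so the morph is lean. By the shape of $K_3$ and the choice of the identifications, $\Phi_1(D_3)$ is a $T'$-layout. One more horizontal step makes it tidy. ∎

### 3.3 Layouts with Arbitrary Anchorings

**Lemma 11.** *For any two anchorings $T$ and $T'$ of a graph with $O(n)$ vertices, a balanced sketch with $O(n)$ steps leads from any tidy $T$-layout to a tidy $T'$-layout.*

*Proof.* Process the units in order of increasing depth in $T'$, and give each its parent edges from $T'$. The new path from the current unit to the frame runs through processed units only. So we always have an anchoring, and consecutive ones are equal or adjacent. Apply Proposition 10 to each change. Since each application ends in a tidy layout, bends do not accumulate. ∎

## 4 Morphing between Maps

A map with straight walls is *prepared* if its frame vertices lie in the interior of the top side, $e_0$ contains the other three sides, the inner vertices have distinct heights, and every inner vertex has an upward edge.

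**Lemma 12 (⋆).** *For every sufficiently small $\tau>0$, there is a lean morph on the time interval $[0,\tau]$ that has $O(n)$ steps, has area vector $a(t)$, and leads from $M_0$ to a map $M_0'$ with the following property. In $M_0'$, the edge $e_0$ contains the left, bottom, and right sides, and $M_0'$ becomes prepared if we cut its walls at their bends and add $O(n)$ helper edges, each a wall of its own.*

**Lemma 13.** *From a prepared map $M$ with $O(n)$ vertices, a balanced sketch with $O(n)$ steps leads to a tidy $T$-layout for some anchoring $T$.*

*Proof.* Let $v_1,\dots,v_k$ be the inner vertices, with heights $y_1>\dots>y_k$, and put $y_{k+1}=0$. Each $v_i$ chooses an upward parent edge, on its wall if it is interior to one. This defines $T$. We sweep $M$ from top to bottom through drawings $E_1,\dots,E_{k+1}$, where $E_i$ has the following parts.

- The attic contains a tidy hanging forest on the frame vertices and $v_1,\dots,v_{i-1}$.
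- The hall extends from height $y_i+\varepsilon$ to the attic and contains vertical legs. An edge of $M$ has one leg if exactly one of its endpoints lies above $y_i$, and two legs if it is free and both do. Exactly the regions that have area above $y_i$ in $M$ have columns. The columns of such a region have equal widths, which sum to this area divided by $1-y_i$.
- The cellar lies between heights $y_i$ and $y_i+\varepsilon$ and contains a tidy standing forest. It has a cup for each edge with two legs. The other legs lead to roots at height $y_i$. For $i\le k$, one of these roots is $v_i$, and its main edge is its parent edge.
- Below height $y_i-\varepsilon$, the drawing equals $M$. Straight segments connect this part to the roots at height $y_i$.

Thus $E_{k+1}$ is a tidy $T$-layout, and each $E_i$ has the areas of $M$ up to negligible errors. Since walls are straight in $M$ and contain at most one free edge, they have $O(1)$ legs and $O(1)$ bends in $E_i$.

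Above height $y_1$, the inner edges of $M$ are segments that start on the top side. So one horizontal step leads from $M$ to $E_1$.

To pass from $E_i$ to $E_{i+1}$, consider the *band* between heights $y_{i+1}$ and $y_i$. In $M$, it is cut into trapezoids by edges that we call *active*. We use four steps.

1. Slide $v_i$ up along its parent edge, which is vertical, to a point inside the attic. Choose the parameter of the slide negligible. The leg of the parent edge is replaced by a thin bundle, with one new leg for each other edge at $v_i$. The other upward edges of $v_i$ become cups.

2. Perform a horizontal step that moves only points with heights in $(y_{i+1},\,y_i+2\varepsilon)$. Make each active edge vertical between heights $y_{i+1}+\varepsilon/2$ and $y_i+\varepsilon$, at the $x$-coordinate that it has in $M$ halfway through the band. Up to negligible errors, this turns the trapezoids into rectangles of the same areas. Each cup lies between two consecutive active edges or sides of $Q$. By Lemma 7(a), we can gather the cups within distance $\varepsilon$ of the center lines of the rectangles. In the two remaining thin strips, use straight segments.

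3. Move the cups vertically into the strip between heights $y_{i+1}+\varepsilon/2$ and $y_{i+1}+\varepsilon$, halving their heights. Their legs are extended by vertical segments. The cups sweep a negligible area.

4. Perform a horizontal step to $E_{i+1}$. It straightens the legs and tidies attic and cellar by Lemma 7(a).

The required widths in $E_{i+1}$ exist. Indeed, old columns persist, new columns belong to regions incident to $v_i$, and every region whose topmost point is $v_i$ receives a column. All five drawings have nearly the areas of $M$. Since areas are affine in each step, the four steps are balanced. They are also lean.

It remains to name valves, each consisting of one segment. We take

- the legs of $E_i$, except that of the parent edge of $v_i$, in the middle third of $[y_i,1]$;
- the active edges, in the middle third of the band; and
- a short resting piece of each free edge that lies at or below height $y_{i+1}$.

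At the five drawings, these valves have clearance bounded away from 0. The same holds in between: horizontal distances are affine in steps 2 and 4, and the moving parts stay away from the valves in steps 1 and 3.

The first group connects all regions with columns in $E_i$, since the first and last columns belong to $r_0$. The second connects all regions that meet the band, including $r_0$. Every other region lies below the band, and the third group connects it to a region that meets the band. The step from $M$ to $E_1$ is controlled in the same way by the last two groups, with the band $[y_1,1]$. ∎

We can now prove the main result.

*Proof (of Theorem 1).* Choose $\tau$ so small that $a$ is affine on $[0,\tau]$ and on $[1-\tau,1]$, and apply Lemma 12 at both ends. This gives maps $M_0'$ and $M_1'$ with area vectors $a(\tau)$ and $a(1-\tau)$. We now fix these maps and construct a sketch between them.

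Let $G^+$ be the prepared refinement of $M_0'$. The anchoring $T^*$ from Lemma 4 extends to an anchoring $T^+$ of $G^+$. To see this, note that all parent edges on a wall of $G$ point the same way. Let the new vertices on that wall follow this direction, or either direction if the wall has no parent edge, and let all helper edges be free. Lemmas 13 and 11 give a balanced sketch with $O(n)$ steps to a $T^+$-layout.

Delete the helper edges from this sketch. It remains lean, because each wall of $G$ consists of $O(1)$ walls of $G^+$. Each valve keeps its clearance, unless it loses all its segments, in which case it joined parts of one region. We thus obtain a balanced sketch from $M_0'$ to a $T^*$-layout of $G$. The same holds for $M_1'$.

Let $s_1<\dots<s_{m-1}$ be the breakpoints of $a$. By Lemma 7(a), there are $T^*$-layouts whose total column widths are $a(s_1),\dots,a(s_{m-1})$. Lemma 9 connects all these layouts in order. Altogether, we have a sketch from $M_0'$ to $M_1'$ with $N=O(n+m)$ steps. Its area vectors $a^0,\dots,a^N$ differ negligibly from $a(\sigma_0),\dots,a(\sigma_N)$, where $\sigma_0\le\dots\le\sigma_N$ runs with repetitions through $\tau,s_1,\dots,s_{m-1},1-\tau$.

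Choose times $\tau=t_0<\dots<t_{2N-1}=1-\tau$ that include all $s_j$ and satisfy $|t_i-\sigma_{\lceil i/2\rceil}|\le\varepsilon$. The number $\gamma$ in Lemma 6 does not depend on $\varepsilon$. For small $\varepsilon$, the lemma therefore applies with $b^i=a(t_i)$. Perform its $i$-th step during $[t_{i-1},t_i]$. The resulting morph is lean, ends at $M_1'$, and has area vector $a(t)$ at every time $t$. Lemma 4 gives the bound on the corners. ∎

## 5 Lower Bounds

The first part of the next statement adapts the winding argument of Alamdari et al. [3].

**Proposition 14.** *For every $k\ge2$, there are two rectangular duals of one graph, with $4k+1$ rectangles and equal area vectors, such that:*

*(a) Every morph between them has more than $(k-1)/4$ linear steps, regardless of areas and corners.*

*(b) For $k=2$, the central region can be given area arbitrarily close to 1 in both. Yet every continuous morph through maps with convex regions reduces this area to at most $3/4$ at some time.*

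*Proof.* Take concentric axis-parallel squares $Q=Q_0\supset Q_1\supset\dots\supset Q_k$. Cut each ring $Q_{i-1}\setminus Q_i$ into a pinwheel of four congruent rectangles, using the vertical spoke from the top left corner of $Q_i$ upwards and its three rotated copies. This is $M_0$.

For $i=2,\dots,k$, shrink $Q_i$ with its content, turn it clockwise by $\pi/2$, and expand it again. Keep each spoke perpendicular to the side of $Q_{i-1}$ on which it ends. This *reference morph* reverses the handedness of all pinwheels but the first. It ends in a rectangular dual $M_1$ with the same contacts and areas.

(a) During a closed morph, the vector between two distinct points of the graph turns by a multiple of $2\pi$. This multiple is the same for all pairs, since the space of unordered pairs of distinct points of a connected graph is connected. Compare any morph with the reference morph in this way. It follows that the turning angles of a diagonal of $Q_k$ and a diagonal of $Q_1$ differ by $(k-1)\pi/2$. In one linear step, each of these two vectors turns by less than $\pi$.

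(b) The common border of two convex regions is a segment. So the central region remains a quadrilateral $p_1p_2p_3p_4$. The junction $p_1$ that starts at its top left corner ends at its top right corner, so $x(p_1)=\frac12$ at some time. At that time the area is

$$\tfrac12\,|(p_3-p_1)\times(p_4-p_2)|\le\tfrac12\left(\tfrac12\cdot1+1\cdot1\right)=\tfrac34 . \qquad ∎$$

In (b), the total area of the other regions grows from an arbitrarily small value to at least $1/4$. Hence no morph in the convex model of [9] with a fixed bounding rectangle can keep all areas within a constant factor.

## 6 Concluding Remarks

In the worst case, exact areas cost only a constant factor in steps and corners. We have not optimized the constants, and those that come from Lemma 5 are not explicit. Proposition 14 shows that some bends are needed. Does one bend per edge suffice, as it does for a single drawing [13]? Can morphs between rectangular duals be kept rectilinear?

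Our intermediate maps contain very thin parts, and we give no bound on their resolution. Moreover, almost all of the change in the data takes place in $m$ of the steps, while the other steps are short. For use in visualization, it would be desirable to control the resolution and to spread the change evenly over the steps.

## Appendix

### A Tidy Forests

*Proof (of Lemma 7).* For a point $p$ of a hanging forest, let $\Lambda(p)$ be the set of leaves that descend from it. Descending paths from distinct points at the same height are disjoint. Therefore:

(∗) If $p$ lies left of $q$ on a horizontal line, then all of $\Lambda(p)$ lies left of all of $\Lambda(q)$.

Say that a node $p$ *covers* a node $q$ if $q$ is a proper descendant of $p$, or if neither descends from the other and a leaf of $\Lambda(q)$ lies between two leaves of $\Lambda(p)$. This relation depends only on the forest and the order of its leaves. If $p$ covers $q$, then $q$ is lower than $p$ in every hanging drawing. In the second case this holds because the path from $q$ to that leaf would otherwise contradict (∗) at the height of $p$.

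We claim that the tidy construction is planar for all leaf positions in the given order and all node heights such that $y(q)<y(p)-\eta$ whenever $p$ covers $q$. Let $F_p$ be the union of the edges from $p$ to its children. Each node has the $x$-coordinate of one of its leaves. Hence $F_p$ is planar and lies over the interval spanned by $\Lambda(p)$. If neither of two nodes covers the other, their intervals are disjoint.

So let $p$ cover $q$. Then $F_q$ lies below the slanted segments of $F_p$. If $q$ is a child of $p$, the vertical segment leading to $q$ meets $F_q$ only in $q$. Suppose that $F_q$ meets the vertical segment leading to a child $w\ne q$. Then $q$ is not lower than $w$, so it does not descend from $w$. It is not an ancestor of $w$ either. Thus the leaf of $\Lambda(w)$ at $x(w)$ lies strictly between two leaves of $\Lambda(q)$. In the given drawing, the path from $p$ to this leaf contradicts (∗) at the height of $q$. This proves the claim.

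For (a), keep the node heights. By the claim, the tidy drawing is planar. By (∗), it has the same order on every horizontal line as the given drawing. For (b), interpolate the heights and $\eta$ linearly. This moves all points vertically and preserves the inequalities of the claim. ∎

### B Preparing a Map

*Proof (of Lemma 12).* Choose a direction $u$ that is neither horizontal nor parallel to an inner edge of $M_0$. We build a balanced sketch whose valves have direction $u$. They are short pieces in the middle of the free edges of $T^*$.

Let $w_1,\dots,w_k$ be the frame vertices in clockwise order, where $e_0$ runs clockwise from $w_k$ to $w_1$. Fix a short arc $J$ of the frame in the interior of $e_0$. Slide $w_k,\dots,w_1$, in this order, clockwise into $J$. Then slide them on, in the same order, into an arc in the interior of the top side that is disjoint from $J$. Each vertex needs $O(1)$ slides, so each wall gains $O(1)$ bends. We choose all slide parameters negligible. The valves rest and keep their clearance.

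Next, apply the shear $p\mapsto p+\eta\langle p,u^\perp\rangle u$ to all inner vertices and bends of inner edges. For sufficiently small $\eta$, this is a planar step in direction $u$, and it keeps different heights different. It also separates equal heights, because $u$ is not horizontal.

Now fix $\varepsilon$ small. For small $\tau$, Lemma 6 applies with $b^i=a(t_i)$ for any times $0=t_0<\dots<t_{2N-1}=\tau$. Let $M_0'$ be the final map. Its open valves contribute further bends, which come from non-horizontal segments. We may shift the boundary lines of their strips slightly and, once the openings are determined, their middle lines as well. The latter does not affect areas. So we may assume that all inner vertices and bends of $M_0'$ have distinct heights.

Make the bends of inner edges into vertices. From each inner vertex without an upward edge, draw a nearly vertical helper edge upwards until it hits the drawing. We choose the directions generic and close to one common generic direction. Then the helper edges are disjoint, and each ends in the interior of an edge, either on the top side or at a new height. An endpoint on an inner edge becomes an interior vertex of the wall there. If a helper edge ends on $e_0$, the part of $e_0$ that contains the other three sides takes over its role. The resulting map is prepared. ∎

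### C Plane Graphs

*Proof (of Corollary 3).* We may assume that the graph has an edge. Scale both drawings by the same map into the interior of $Q$, and extend each as follows. In every face, including the outer one, draw a simple closed polygon that closely follows the boundary walk. Join it by a short segment to each vertex occurrence on the walk. Finally, connect the polygon in the outer face to the frame by two disjoint paths with $O(n)$ segments, starting at corresponding points in the two drawings. The first path can be found in a triangulation of the exterior. The second follows the polygon and then runs next to the first.

This yields two equivalent maps with $O(n)$ corners. Choose their common graph $G$ so that every original edge is an edge of $G$, and apply Theorem 1 with $a$ affine. The morph constructed in its proof is lean, and each original edge lies in one wall, so it has $O(1)$ bends. Each inner face is a union of regions, so its area is interpolated linearly. ∎
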